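\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Parametrized topological complexity]
{Parametrized topological complexity of collision-free motion planning:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Farber, and Weinberger showed that moving $n$ robots among $m$ point
obstacles of unknown position, in a Euclidean space of even dimension, is a
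problem of parametrized topological complexity $2n+m-2$. We give a short proof
that treats all $m$, $n$, and even dimensions together. For the lower bound, we
let the obstacles orbit a robot. For the upper bound, we move each robot along
three line segments. The only cohomology ring needed is that of a product of
spheres.
\end{abstract}

\keywords{parametrized topological complexity, obstacle-avoiding
collision-free motion}
\subjclass[2010]{55M30, 55R80, 70Q05}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to explain, directly from the definition, how many
continuous rules are needed to steer a team of robots through a field of
obstacles whose positions are not known in advance.

\subsection*{Parametrized motion planning}
A motion planner receives two states of a system and returns a path between
them. It can rarely do so continuously, and Farber's topological complexity
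\cite{Fa03} counts the continuous rules into which it must be divided. In the
parametrized theory of Cohen, Farber, and Weinberger \cite{CFW1}, the planner
also receives a description of the environment. The environment stays fixed
during the motion, but each rule must depend continuously on it.

\subsection*{Obstacle-avoiding, collision-free motion}
Write $\Conf(\R^d,k)$ for the space of ordered $k$-tuples of distinct points of
$\R^d$. The problem with $m$ obstacles and $n$ robots is described by the
Fadell-Neuwirth bundle
\[
p\colon E=\Conf(\R^d,m+n)\longrightarrow B=\Conf(\R^d,m),
\]
which forgets the robots. We reprove the main result of \cite{CFW2}.

\begin{thm*}
If $m,n\ge1$ and $d\ge2$ is even, then this bundle has parametrized topological
complexity $2n+m-2$.
\end{thm*}

In \cite{CFW2}, the lower bound comes from expanding a long cup product in a
basis of $H^*(E\times_BE)$. The upper bound comes from a splitting and a
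dimension count when $d=2$, and from obstruction theory when $d\ge4$. The case
$m=1$ is quoted from \cite{FG}. Farber and Paul \cite{FP1} extended the lower
bound to sequential motion planning, again by computing in the cohomology of
the fiber product. Grant \cite{Gr} found a shorter proof for $d=2$, using
subgroups of pure braid groups and the theory of duality groups.

Our lower bound tests the planner on one explicit family of inputs, indexed by
a product of $2n+m-2$ spheres. Wherever a single rule applies, every coordinate
of this product is visibly null-homotopic. The strategy of bounding topological
complexity by the Lusternik-Schnirelmann category of an auxiliary space is that
of Grant, Lupton, and Oprea \cite{GLO}, and cycles formed by orbiting points
are classical, see \cite{FH,Si}. The closest precedent is Grant's argument: his
subgroup has dimension $(m+n-1)+(n-1)$, and our family is a geometric
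counterpart of it that works in every $\R^d$.

Explicit optimal planners were given by Ipanaque Zapata and Gonz\'alez
\cite{IG} for $m=2$, and by Farber and Weinberger \cite{FW} and Farber and Paul
\cite{FP2} for $m\ge2$. From these papers and their precursors \cite{MT,Fa18}
we take three ideas: project to the line through two of the points, break ties
by small shifts, and, as in \cite{IG}, give each robot its own lane. The
planners of \cite{FW,FP2} divide the inputs according to the order of the
projections, steer the robots around the obstacles one at a time, and rely on a
theorem about absolute neighborhood retracts to pass from partitions to open
covers. Two changes remove these steps. We put the lanes beyond all the
obstacles, so that one straight move both breaks the ties and reaches the lane.
We also measure the shift by the $k$-th largest gap between projections. This
is a globally continuous function, so the open cover is immediate.

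\section{Parametrized topological complexity}\label{sec:pTC}

We begin by fixing terminology. For a fibration $p\colon E\to B$, the space
$E\times_BE$ consists of the pairs of points with the same image under $p$, and
$E^I_B$ consists of the paths $I=[0,1]\to E$ along which $p$ is constant, with
the compact-open topology. Evaluation at $0$ and $1$ defines
$\Pi\colon E^I_B\to E\times_BE$.

\begin{definition}[\cite{CFW1}]
The parametrized topological complexity $\tc[p\colon E\to B]$ is the least $k$
such that $E\times_BE$ is a union of $k+1$ open sets, over each of which $\Pi$
has a continuous section.
\end{definition}

From now on $p$ is the Fadell-Neuwirth bundle, with $m,n\ge1$ and $d\ge2$, and
\[
N=2n+m-2.
\]
A point of $E\times_BE$ is an \emph{input} $z=(o,x,y)$. It lists the obstacles
$o_1,\dots,o_m$, the initial positions $x_1,\dots,x_n$, and the final positions
$y_1,\dots,y_n$, subject to $(o,x)\in E$ and $(o,y)\in E$. A continuous section
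of $\Pi$ over $U\subset E\times_BE$ is the same as a collection of continuous
maps $\gamma_1,\dots,\gamma_n\colon U\times I\to\R^d$ such that
\begin{equation}\label{eq:rule}
\gamma_j(z,0)=x_j,\qquad \gamma_j(z,1)=y_j,\qquad
\bigl(o,\gamma_1(z,t),\dots,\gamma_n(z,t)\bigr)\in E
\end{equation}
for all $j$, $z$, and $t$. We call this a \emph{rule} on $U$.

Cohomology has integer coefficients. We use the K\"unneth formula for a product
of spheres and the following standard fact, see \cite[Sec.~3.2]{Ha}.

\begin{lemma}\label{lem:cup}
Let $V_1,\dots,V_r$ be an open cover of a space $T$. If $\xi_k\in H^*(T)$
restricts to zero on $V_k$ for each $k$, then $\xi_1\cdots\xi_r=0$.
\end{lemma}

\begin{proof}
Each $\xi_k$ lifts to $H^*(T,V_k)$, so the product lifts to
$H^*(T,\bigcup_k V_k)=0$.
\end{proof}

\section{Spheres in the obstacle-avoiding configuration space}
\label{sec:spheres}

In this section we construct the family of inputs used for the lower bound. Let
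$T=(S^{d-1})^N$, and name its $N$ coordinates, which are unit vectors in
$\R^d$,
\[
a_1,\dots,a_m,\qquad b_2,\dots,b_n,\qquad c_2,\dots,c_n.
\]
Fix $w\in\R^d$ with $|w|=m+n+1$. Define $\phi=(o,x,y)\colon T\to E\times_BE$ by
\begin{equation}\label{eq:phi}
\begin{aligned}
o_i&=-i\,a_i &&&& (1\le i\le m),\\
x_1&=0, & x_j&=(m+j)\,b_j && (2\le j\le n),\\
y_1&=w, & y_j&=w+j\,c_j && (2\le j\le n).
\end{aligned}
\end{equation}
Thus everything orbits the first robot at the start, while at the end the
robots form a cluster far from the obstacles. These are valid inputs: the
points $o_i$ and $x_j$ have distinct norms, the points $y_j$ have distinct
distances from $w$, and $y_j\ne o_i$ because
\begin{equation}\label{eq:far}
|(y_j-o_i)-w|\le n+m<|w|.
\end{equation}

\begin{prop}\label{prop:null}
If there is a rule on $U\subset E\times_BE$, then each coordinate of $T$,
restricted to $V=\phi^{-1}(U)$, is homotopic in $\R^d\smallsetminus\{0\}$ to the
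constant map $w$.
\end{prop}

\begin{proof}
Write $\simeq$ for homotopy of maps $V\to\R^d\smallsetminus\{0\}$. A
straight-line homotopy shows that $f\simeq g$ if $f$ is a positive multiple of
$g$, or if $|f-g|<|g|$ everywhere. By \eqref{eq:rule}, the differences
$\gamma_j-o_i$, and $\gamma_j-\gamma_1$ for $j\ge2$, never vanish. Composing
them with $\phi$, and using \eqref{eq:far}, we get
\[
x_j-o_i\simeq y_j-o_i\simeq w\quad(j\ge1),\qquad
x_j-x_1\simeq y_j-y_1\quad(j\ge2).
\]
Therefore
\begin{align*}
a_i&\simeq i\,a_i=x_1-o_i\simeq w,\\
b_j&\simeq (m+j)\,b_j+a_1=x_j-o_1\simeq w,\\
c_j&\simeq j\,c_j=y_j-y_1\simeq x_j-x_1=(m+j)\,b_j\simeq w.\qedhere
\end{align*}
\end{proof}

\section{Obstacle-avoiding collision-free motion in even dimensions}
\label{sec:main}

We can now prove the theorem of the Introduction.

\begin{theorem}\label{thm:main}
For all $m,n\ge1$ and all even $d\ge2$,
\[
\tc\bigl[p\colon\Conf(\R^d,m+n)\to\Conf(\R^d,m)\bigr]=2n+m-2.
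\]
\end{theorem}

\subsection*{The lower bound}
Let $\xi_1,\dots,\xi_N\in H^{d-1}(T)$ be the pullbacks of a generator of
$H^{d-1}(\R^d\smallsetminus\{0\})$ under the $N$ coordinates of $T$. By the
K\"unneth formula, $\xi_1\cdots\xi_N\ne0$. Suppose that $N$ open sets
$U_1,\dots,U_N$, possibly empty, cover $E\times_BE$ and that each has a rule.
The open sets $\phi^{-1}(U_k)$ cover $T$, and $\xi_k$ vanishes on
$\phi^{-1}(U_k)$ by Proposition~\ref{prop:null}. This contradicts
Lemma~\ref{lem:cup}. Hence $\tc[p\colon E\to B]\ge N$.

\subsection*{The upper bound}
Identify $\R^d$ with $\C^{d/2}$, keeping the real inner product. Given an input
$z=(o,x,y)$, let $u$ be the unit vector pointing from the first to the second
point of the configuration $(o,x)$, and put
\[
v=\sqrt{-1}\,u,\qquad R=\max_i|o_i|.
\]
The vectors $u$ and $v$ are orthonormal. Call $h(q)=\langle q,u\rangle$ the
\emph{height} of $q\in\R^d$.

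Sort the heights of the $m+2n=N+2$ points $o_i,x_j,y_j$, keeping repetitions.
Then sort the $N+1$ gaps between consecutive heights:
\[
g_0\ge g_1\ge\dots\ge g_N\ge0.
\]
Sorting a list of real numbers is a continuous operation, so $u$, $v$, $R$, and
all the $g_k$ are continuous on the whole of $E\times_BE$. Also $g_0>0$,
because the two points that define $u$ have different heights.

For $0\le k\le N$, put $\epsilon=g_k/(n+1)$. Define \emph{motion $k$} by moving
all robots at once, robot $j$ following the broken line
\begin{equation}\label{eq:motion}
x_j\ \longrightarrow\ \bigl(h(x_j)+j\epsilon\bigr)u+(R+j)v\
\longrightarrow\ \bigl(h(y_j)+j\epsilon\bigr)u+(R+j)v\ \longrightarrow\ y_j.
\end{equation}
Each segment is traversed at constant speed in time $1/3$, and the obstacles
stay fixed. This is a continuous map
$(E\times_BE)\times I\to(\R^d)^{m+n}$. Let $U_k$ be the set of inputs for which
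it has no collision, that is, stays in $E$ for all $t\in I$. Since $E$ is open
in $(\R^d)^{m+n}$ and $I$ is compact, $U_k$ is open. By construction, motion
$k$ is a rule on $U_k$.

\begin{prop}\label{prop:cover}
The sets $U_0,\dots,U_N$ cover $E\times_BE$.
\end{prop}

\begin{proof}
Given $z$, choose $k$ so that $g_k$ is the smallest positive gap. Then
$\epsilon>0$, and
\begin{equation}\label{eq:gap}
\text{any two of the $N+2$ heights are equal or differ by at least $g_k$.}
\end{equation}
We show that $z\in U_k$.

There is no collision at the start, since $(o,x)\in E$. After a fraction
$s\in(0,1]$ of the first segment, the height of robot $j$ has increased by
$sj\epsilon$, and the height of each obstacle by $0$. The numbers
$0,s\epsilon,\dots,sn\epsilon$ are distinct and lie in $[0,g_k)$. So for two
robots, or for a robot and an obstacle, the difference of heights has changed
by a nonzero amount of absolute value less than $g_k$. By \eqref{eq:gap}, this
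difference is now nonzero, and the two do not collide. The same argument, with
$y$ in place of $x$ and time reversed, applies to the third segment.

On the second segment, robot $j$ lies in the hyperplane
$\langle\,\cdot\,,v\rangle=R+j$. These hyperplanes are disjoint, and they miss
the obstacles because $\langle o_i,v\rangle\le R$.
\end{proof}

Hence $\tc[p\colon E\to B]\le N$, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}\label{rem:odd}
The parity of $d$ was used only to choose $v$. For odd $d\ge3$, small changes
recover the value $N+1=2n+m-1$ found in \cite{CFW1}.

For the upper bound, take $u$ and $v$ to be fixed orthonormal vectors. The
proof of Proposition~\ref{prop:cover} applies unless all heights are equal.
Those inputs are covered by one more motion, defined by setting $g_{N+1}=1$,
for which \eqref{eq:gap} holds trivially.

For the lower bound, put $w=(m+n+1)c_1$ in \eqref{eq:phi}, where $c_1$ ranges
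over one more sphere. Let $\xi_0\in H^{d-1}(T\times S^{d-1})$ be the class given
by this new coordinate. The proof of Proposition~\ref{prop:null} shows that
every coordinate is homotopic to $c_1$ on $\phi^{-1}(U)$, so every
$\xi_k-\xi_0$ vanishes there. These classes have even degree, and
$\xi_k^2=0$, so
\[
(\xi_1-\xi_0)^2(\xi_2-\xi_0)\cdots(\xi_N-\xi_0)=-2\,\xi_0\xi_1\cdots\xi_N\ne0.
\]
The product has $N+1$ factors. By Lemma~\ref{lem:cup}, no $N+1$ open sets with
rules can cover $E\times_BE$.
\end{remark}

\end{document}
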